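\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\ff}{\mathfrak f}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\dv}{div}

\title{Global-in-$z$ Existence of Steady Viscous Jets\\ Falling under Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

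\begin{document}
\maketitle

\begin{abstract}
We construct steady solutions of the free boundary Navier-Stokes equations in which a liquid leaves a vertical nozzle and falls to infinity under gravity, either as a plane curtain ($n=1$) or as a round jet ($n=2$). The radius $a$ and the mean speed $W=a^{-n}$ satisfy
\begin{align*}
\frac{R_0}{2}W^2+\frac{(n-1)S_0}{a}=gz+c_0+\Big(2+\frac2n+o(1)\Big)\sqrt{\frac{2g}{R_0z}}\qquad\text{as } z\to\infty ,
\end{align*}
where $R_0$, $S_0$ and $g$ measure inertia, surface tension and gravity. This justifies Torricelli's law for a viscous stream, together with the capillary and viscous corrections predicted by slender jet theory. We treat no-slip nozzles at small Reynolds and capillary numbers, and frictionless nozzles at every Reynolds number and every surface tension, including zero. In both cases $g$ is small, but its effect is not: the radius tends to zero and the speed to infinity.
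\end{abstract}

\section{Introduction}

A stream of liquid that falls from a tap speeds up and grows thinner. The classical account, due to Mariotte, combines Torricelli's law of free fall with conservation of volume. It predicts that the radius decays like $z^{-1/4}$ at distance $z$ below the tap (see \cite{EV,BMS}). For an ideal liquid, Alt, Caffarelli and Friedman \cite{ACF} proved that falling jets exist. For a viscous liquid, this flow is the basic state in the study of jet breakup and curtain coating, and it has a large formal and numerical literature. To our knowledge, however, it has not been shown for any values of the parameters that the Navier-Stokes equations have a steady solution of this kind.

There are two difficulties. At the lip of the nozzle the boundary condition changes type, the stress is singular, and the angle of the free surface is unknown. Far below the lip there is no limiting state to perturb: the domain collapses, the velocity is unbounded, and the local Reynolds number of a round jet tends to infinity. In this paper we construct the whole flow, from the nozzle to $z=\infty$, and we identify its asymptotics.

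\subsection{The Setting}

Let $n\in\{1,2\}$ and $(z,x)\in\R\times\R^n$, and let $e$ be the unit vector in the $z$ direction, which points downward. The liquid occupies
\begin{align*}
\Omega=\{|x|<a(z)\},\qquad a(z)=1\ \text{ for } z\le0 .
\end{align*}
Its boundary consists of the wall $\Gamma=\p\Omega\cap\{z<0\}$ and the free surface $\Sigma=\p\Omega\cap\{z>0\}$. The function $a$ is unknown for $z>0$, and it is continuous, so the free surface is attached to the lip. We measure lengths by the nozzle radius $a_0$, velocities by the mean nozzle speed $U_0$, and stresses by $\mu U_0/a_0$. The equations are
\begin{align}
&R_0\,\mathbf u\cdot\nabla\mathbf u-\dv\mathbf T=ge,\qquad \dv\mathbf u=0,\qquad \mathbf T=2D\mathbf u-\mathbf pI&&\text{in }\Omega,\label{NS}\\
&\mathbf u\cdot\nu=0,\qquad \mathbf T\nu=-S_0\mathbf H\nu&&\text{on }\Sigma.\label{FB}
\end{align}
Here $D\mathbf u$ is the symmetric gradient, $\nu$ is the outer normal, and
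\begin{align*}
\mathbf H=\frac{n-1}{a(1+a_z^2)^{1/2}}-\frac{a_{zz}}{(1+a_z^2)^{3/2}} .
\end{align*}
If $\varrho,\mu,\gamma$ are the density, viscosity and surface tension, and $\mathrm g$ is the acceleration of gravity, then
\begin{align}\label{param}
R_0=\frac{\varrho U_0a_0}{\mu},\qquad S_0=\frac{\gamma}{\mu U_0},\qquad g=\frac{\varrho\,\mathrm g\,a_0^2}{\mu U_0}.
\end{align}
Thus $R_0$ is the Reynolds number and $1/S_0$ is the capillary number. We consider two nozzles, each with its fully developed profile $u^P$:
\begin{itemize}
\item[(N)] \emph{No-slip}: $\mathbf u=0$ on $\Gamma$, and $u^P=\frac{n+2}{2}(1-|x|^2)e$.
\item[(F)] \emph{Frictionless}: $\mathbf u\cdot\nu=0$ and $\mathbf T\nu$ is normal on $\Gamma$, and $u^P=e$.
\end{itemize}
We require $\mathbf u\to u^P$ as $z\to-\infty$. The mean axial speed over the section at height $z$ is then $W(z)=a(z)^{-n}$.

A \emph{steady jet} is a triple $(a,\mathbf u,\mathbf p)$ with the following properties. For some $\alpha\in(0,\frac14]$, the positive function $a$ lies in $H^{\frac32+\alpha}(0,Z)\subset C^{1,\alpha}[0,Z]$ for every $Z$. On bounded parts of $\Omega$, $\mathbf u\in H^1$ and $\mathbf p\in L^2$. The field $\mathbf u$ is divergence free, is tangent to $\p\Omega$, and vanishes on $\Gamma$ in case (N). Finally,
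\begin{align}\label{weak}
\int_\Omega\mathbf T:\nabla\boldsymbol\phi+(R_0\mathbf u\cdot\nabla\mathbf u-ge)\cdot\boldsymbol\phi+S_0\int_\Sigma\mathbf H\,\nu\cdot\boldsymbol\phi=0
\end{align}
for all \emph{admissible} $\boldsymbol\phi\in H^1$ with bounded support. Admissible means zero on $\Gamma$ in case (N), and tangent to $\Gamma$ in case (F). The last integral is the pairing of $H^{\alpha-\frac12}$ with $H^{\frac12-\alpha}$. By interior regularity, $(\mathbf u,\mathbf p)$ is smooth in $\Omega$.

\subsection{Asymptotics as $z\to\infty$}

If one assumes that the jet is slender and that its speed is uniform across each section, one obtains the model
\begin{align}\label{model}
\frac{d}{dz}\Big(\frac{R_0}{2}W^2+\frac{(n-1)S_0}{a}\Big)=g+\Big(2+\frac2n\Big)W\frac{d}{dz}\Big(\frac{W_z}{W}\Big),\qquad W=a^{-n}.
\end{align}
The coefficient $2+\frac2n$ is the Trouton ratio. For curtains, \eqref{model} is due to G.~I.~Taylor \cite{Brown}; for round jets, see \cite{KV,Clarke69,SB}. The model suggests that $W^2\sim2gz/R_0$, with a viscous correction of order $z^{-1/2}$ in Bernoulli's law. Since the radius changes by order one over a distance $1/g$, the limit $g\to0$ is singular.

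\subsection{Main Theorem}

We call a scalar or a vector field \emph{symmetric} if it is invariant under the orthogonal group of $\R^n$. For $n=2$ this means axisymmetric without swirl.

\begin{theorem}\label{main}
Let $n\in\{1,2\}$. There is $\varepsilon_0>0$ such that the following holds. Assume one of:
\begin{itemize}
\item[(1)] the nozzle is of type (N), $0<R_0\le\varepsilon_0$, and $S_0\ge1/\varepsilon_0$;
\item[(2)] the nozzle is of type (F), and $R_0>0$ and $S_0\ge0$ are arbitrary.
\end{itemize}
Then there are $g_0,\kappa,C_*>0$, depending on $R_0$ and $S_0$, such that for each $0<g\le g_0$ there is a symmetric steady jet with $e^{\kappa|z|}(\mathbf u-u^P)\in H^1(\Omega\cap\{z<0\})$ and
\begin{align}\label{radius}
C_*^{-1}(1+gz)^{-\frac1{2n}}\le a(z)\le C_*(1+gz)^{-\frac1{2n}}\qquad\text{for all } z\ge0 .
\end{align}
As $z\to\infty$, the root mean square of $\mathbf u/W-e$ over the section at height $z$ is $O(z^{-1-\frac1{2n}})$, and for some constant $c_0$,
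\begin{align}\label{bern}
\frac{R_0}{2}W^2+\frac{(n-1)S_0}{a}=gz+c_0+\Big(2+\frac2n+o(1)\Big)\sqrt{\frac{2g}{R_0z}} .
\end{align}
In case (2), $g_0$ depends on $S_0$ only through an upper bound.
\end{theorem}

If the liquid and $R_0$ are fixed and $a_0\to0$, then \eqref{param} shows that $S_0\to0$ and $g\to0$. This gives:

\begin{corollary}
For every liquid, every gravitational acceleration and every Reynolds number, each sufficiently thin frictionless nozzle carries a steady jet which satisfies \eqref{bern}.
\end{corollary}

\begin{remark}[Scope]
We do not treat large $g$, or no-slip nozzles at large Reynolds or capillary number. We make no claim about uniqueness or stability in time. The stress conditions hold in the sense of \eqref{weak}, and we do not study regularity of the free surface beyond $H^{\frac32+\alpha}$.
\end{remark}

\subsection{Existing Literature}

The problem \eqref{NS}--\eqref{FB} was studied by formal expansions in the work of Clarke, for curtains \cite{Clarke68} and for round jets \cite{Clarke69}. In \cite{Clarke68} the region near the orifice is set aside as intractable, and its influence is assumed to decay. The stationary solutions of the one-dimensional model are analyzed in \cite{SB}. Computations for the full problem with a no-slip nozzle can be found in \cite{BMS}, and \cite{EV} surveys the physical literature.

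The rigorous theory of jets under gravity concerns ideal fluids: see \cite{ACF}, and \cite{CDX} for jets that strike a wall. It relies on a variational problem for the stream function, which has no counterpart here.

For viscous fluids, steady free boundary problems with contact points were solved by Solonnikov \cite{Sol79} and, for flow in a finite channel, by Jean \cite{Jean}. The closest works on outflow are Solonnikov's study of a liquid leaving a tube \cite{Sol98}, and the construction by Rivkind and Solonnikov \cite{RS} of plane jets that open into a sector, at small flux and without external forces. The linear stick-slip problem at the lip goes back to Richardson \cite{Rich}. Leoni and Tice \cite{LT} construct traveling waves on a viscous layer by analyzing a boundary symbol, as we do in Section \ref{sec:lin}. We know of no earlier result that produces a viscous jet accelerating to infinity.

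\subsection{Main Ingredients}

\begin{itemize}
\item[(1)] \underline{Comparison at equal radius}: We measure all lengths by the unknown local radius, and compare the jet with the slender profile having the same radius, rather than the same height. The radius then enters only through the coefficients, and it solves a scalar ODE. The collapse of the domain is carried by this ODE, and the remaining unknowns decay.

\item[(2)] \underline{A uniform estimate on the cylinder}: In the steady problem, inertia and surface tension are skew-symmetric. Viscosity controls everything except the mean axial force at low frequency, which is balanced by an explicit change of slope. The resulting bound for the velocity is uniform as the local Reynolds number tends to infinity.

\item[(3)] \underline{One-sided fractional derivatives at the lip}: The energy space just fails to control the slope of the free surface. We gain a fraction of a derivative in $z$ by using multipliers that preserve half-lines. This is a Fourier version of Savar\'e's one-sided translations \cite{Sav} in case (N), and a Wiener-Hopf argument in case (F). No corner expansions are needed. In case (N) we use the classical splitting at small capillary number, in which the surface is recovered from the normal stress (as in \cite{Sol79}).

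\item[(4)] \underline{Gluing}: We solve a coupled system for an exponentially localized flow at the nozzle and a slowly varying flow below it, in the manner of the inner-outer method \cite{DKW}.
\end{itemize}

\subsection{Notational Conventions}

Let $\D$ be the unit ball of $\R^n$, and let $\cC=\R\times\D$ have coordinates $(s,\xi)$. We normalize the measure so that $|\D|=1$ and $|\p\D|=n$, and we set $\av f=\int_\D f\,d\xi$. The symbols $\int$ and $\int_\p$ denote integrals over $\cC$ and $\p\cC$. We write $v_e=v\cdot e$ and $(\nabla v)_{ij}=\p_iv_j$, and we identify $\xi$ with the vector $(0,\xi)$.

All functions and fields are symmetric. This includes test fields, which suffices for \eqref{weak} by averaging. On $\p\cC$ a symmetric field equals $v_ee+(v\cdot\xi)\xi$, with coefficients depending only on $s$.

The Fourier transform in $s$ turns $\p_s$ into $ik$, and $\Lambda=(1-\p_s^2)^{1/2}$. A multiplier that is holomorphic and polynomially bounded in $\{\operatorname{Im}k<0\}$ preserves support in $\{s\ge0\}$. The same holds for $\{\operatorname{Im}k>0\}$ and $\{s\le0\}$. We fix a smooth function $\chi$ that is $0$ for $s\le0$ and $1$ for $s\ge1$, and set $\chi_r=\chi(\cdot-r)$.

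Constants $C$ depend only on $n,\alpha,\kappa$. Constants $C_*$ may also depend on $R_0$ and on an upper bound for $S_0$, but never on $g$.

\subsection{Plan of the paper}

Section \ref{sec:sys} rewrites the problem on $\cC$, and Section \ref{sec:spaces} introduces the norms. Section \ref{sec:lin} solves the linear problems on the free cylinder and at the nozzle. Section \ref{sec:outer} treats the falling part of the jet. Section \ref{sec:NL} joins the two parts and proves Theorem \ref{main}.

\section{The Rescaled System}\label{sec:sys}

\subsection{Change of Variables}

Define $s$ by $ds=dz/a$, with $s=0$ at $z=0$, and set
\begin{align}\label{change}
\xi=\frac xa,\quad m=\log a,\quad \theta=m_s=a_z,\quad \mathbf u=a^{-n}u,\quad \mathbf p=\frac{(n-1)S_0}{a}+a^{-n-1}p,\quad\boldsymbol\phi=a\phi .
\end{align}
We continue to write $\Gamma$ for $\p\cC\cap\{s<0\}$, where $\theta=m=0$. The local parameters are
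\begin{align*}
R=R_0e^{(1-n)m},\qquad S=S_0e^{nm},\qquad G=ge^{(n+2)m}.
\end{align*}
Since $a\p_z=\p_s-\theta\,\xi\cdot\nabla$, we have
\begin{align*}
a^{n+1}\nabla\mathbf u=\nabla^\theta u:=\nabla u-\theta\,e\otimes(nu+\xi\cdot\nabla u).
\end{align*}
Put $T=\nabla^\theta u+(\nabla^\theta u)^T-pI$. We insert \eqref{change} in \eqref{weak} and integrate the pressure term $(n-1)S_0/a$ by parts. The problem for $U=(u,p,\theta)$ becomes $\cF(U;m)=0$, where $\cF=(\ell,h,b)$ is given by
\begin{align}
\ell(\phi)&=\int T:\big[\nabla\phi+\theta\,e\otimes(\phi-\xi\cdot\nabla\phi)\big]+\int\big[R\,u\cdot\nabla^\theta u-(G+(n-1)S\theta)e\big]\cdot\phi-\int_\p S\mathcal K(\theta)\cdot\phi,\notag\\
h&=\dv u-\theta(nu_e+\xi\cdot\nabla u_e),\qquad\qquad b=(u\cdot\xi-\theta u_e)|_{\p\cC}.\label{F}
\end{align}
Here $\ell$ is required to vanish on admissible fields, and the curvature term, which is present only for $s>0$, is
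\begin{align*}
\mathcal K(\theta)=\Big[\frac{\theta_s}{(1+\theta^2)^{3/2}}+(n-1)\Big(1-\frac1{(1+\theta^2)^{1/2}}\Big)\Big](\xi-\theta e).
\end{align*}
In case (N) we also require $u_e=0$ on $\Gamma$. We regard $\theta$ and $m$ as independent arguments of $\cF$, and impose $m_s=\theta$, $m(0)=0$ at the end.

The divergence theorem on $\D$ gives $\av h=\p_s\av{u_e}+nb$. All our velocities satisfy $\av{u_e}=1$, so $\av h=nb$ holds automatically.

\subsection{Linearization and the Slender Profile}

Let $U_*=(e,0,0)$ and $\Psi=(v,p,\theta)$. Then
\begin{align}\label{expand}
\cF(U_*+\Psi;m)=\cL_{R,S}\Psi-Ge+\mathcal Q(\Psi),
\end{align}
where $Ge$ stands for $(\phi\mapsto\int G\phi_e,0,0)$, the term $\mathcal Q$ is at least quadratic, and $\cL_{R,S}\Psi=(\ell,h,b)$ is given by
\begin{align}
\ell(\phi)&=\int(2Dv-2n\theta\,e\otimes e-pI):\nabla\phi+\int\big[R\,v_s-(nR+(n-1)S)\theta e\big]\cdot\phi-\int_\p S\theta_s\,\phi\cdot\xi,\notag\\
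h&=\dv v-n\theta,\qquad\qquad b=v\cdot\xi-\theta.\label{L}
\end{align}
We define the slender profile by
\begin{align}\label{delta}
\Psi^a=-\delta\,(\xi,2,1),\qquad \delta=\delta(m)=\frac{G}{nR+(n-1)S}=\frac{g\,a^{2n+1}}{nR_0+(n-1)S_0a^{2n-1}} .
\end{align}
Substitution in \eqref{L} shows that $\cL_{R,S}\Psi^a-Ge$ has $h=b=0$ and
\begin{align}\label{resid}
\ell(\phi)=-\int\delta_s\Big[(e\otimes\xi+\xi\otimes e):\nabla\phi+\big((2n+2)e+R\xi\big)\cdot\phi\Big]+\int_\p S\delta_s\,\phi\cdot\xi .
\end{align}

\section{The Spaces $X$ and $Y$}\label{sec:spaces}

\subsection{Definition of Norms}

Fix $\alpha\in(0,\frac14]$, and let $\cH=H^\alpha(\R;L^2(\D))$ and $\cB=H^{\frac12+\alpha}(\R)$. Let $X$ be the space of $\Psi=(v,p,\theta)$ with $\av{v_e}=0$, and let $Y$ be the space of $\ff=(\ell,h,b)$ with $\av h=nb$, for which the following norms are finite:
\begin{align*}
\|\Psi\|_{X,\rho}&=\|(v,\nabla v)\|_\cH+\rho^{-1}\|p\|_\cH+\|\theta\|_\cB,\\
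\|\ff\|_{Y,\rho}&=\|\ell\|+\rho\|h\|_\cH+\rho\|b\|_\cB,\qquad\|\ell\|=\sup_\phi\frac{|\ell(\phi)|}{\|\Lambda^{-\alpha}\phi\|_{H^1}} .
\end{align*}
The parameter $\rho\ge1$ will bound the local Reynolds number, and we omit it when $\rho=1$. We write $[\Psi]_{i,\rho}$ for the norm of the restriction of $\Psi$ to $\{|s-i|<1\}$. We also fix a partition of unity $\zeta_i=\zeta(\cdot-i)$, $i\in\mathbb Z$, with $\zeta\in C_c^\infty(-1,1)$.

\subsection{Product Estimates}

We use the following standard properties of Sobolev spaces (see, e.g., \cite{RunS}).
\begin{itemize}
\item[(P1)] $\cB\subset C^\alpha$ is an algebra, on which composition with a smooth function vanishing at $0$ is locally Lipschitz. Its elements multiply $\cH$ and $H^{\alpha-\frac12}(\R)$. Extension by zero from $\{s>0\}$ is bounded on these last two spaces. If $v,\nabla v\in\cH$, then the trace of $v$ lies in $\cB$.
\item[(P2)] Functions in $W^{2,\infty}(\R)$ multiply $X$ and $Y$. Moreover,
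\begin{align*}
\sum_i[\Psi]_{i,\rho}^2\le C\|\Psi\|_{X,\rho}^2,\qquad\|\ff\|_{Y,\rho}^2\le C\sum_i\|\zeta_i\ff\|_{Y,\rho}^2 .
\end{align*}
\item[(P3)] The functional $\ell(\phi)=\int F:\nabla\phi+\int f\cdot\phi+\int_\p\beta\cdot\phi$ satisfies
\begin{align*}
\|\ell\|\le C\big(\|F\|_\cH+\|f\|_{L^2+L^{4/3}}+\|\beta\|_{H^{\alpha-1/2}}\big).
\end{align*}
\end{itemize}
The exponent $4/3$ in (P3) is allowed because $\Lambda^\alpha H^1(\cC)\subset H^{3/4}(\cC)\subset L^4(\cC)$.

\begin{lemma}\label{lem:prod}
Suppose that $0\le R\le C_*\rho$ and $\|S\|_{W^{1,\infty}}\le C_*$. If $[\Psi]_{i,\rho}\le1$, then
\begin{align}\label{quad}
\|\zeta_i\mathcal Q(\Psi)\|_{Y,\rho}\le C_*\rho\,[\Psi]_{i,\rho}^2 .
\end{align}
For every $\Psi\in X$ and every smooth bounded function $\psi(s)$,
\begin{align}\label{comm}
\|[\cL_{R,S},\psi]\Psi\|_{Y,\rho}\le C_*\rho\,\|\psi'\|_{W^{1,\infty}}\|\Psi\|_{X,\rho}.
\end{align}
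\end{lemma}
\begin{proof}
The inertial terms of $\mathcal Q$ are bounded in $L^{4/3}$, since $v\in L^4$, $\nabla v\in L^2$ and $\theta\in L^\infty$. Every other term is a smooth function of $\theta$ times at most one of $v,\nabla v,p,\theta_s$, and is covered by (P1) and (P3). Each term costs at most one factor $\rho$, which comes from $R$, from $p$, or from the weight on $(h,b)$. This proves \eqref{quad}.

The commutator has $h=\psi'v_e$, $b=0$, and
\begin{align*}
\ell(\phi)=\int\psi'\Big[(e\otimes v+v\otimes e):\nabla\phi+\big(Rv-(2Dv)e+(2n\theta+p)e\big)\cdot\phi\Big]-\int_\p\psi'S\theta\,\phi\cdot\xi .
\end{align*}
The same count gives \eqref{comm}.
\end{proof}

\subsection{Divergence and Korn Inequalities}

\begin{lemma}\label{lem:div}
There is a bounded linear map $\mathcal D$ from $\{(h,b)\in L^2(\cC)\times H^{1/2}(\R):\av h=nb\}$ to $H^1(\cC)$, commuting with translations in $s$, such that $v=\mathcal D(h,b)$ satisfies $\dv v=h$, $v=b\xi$ on $\p\cC$, and $\av{v_e}=0$.
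\end{lemma}
\begin{proof}
The extension $\mathcal Eb=\xi\exp(-(1-|\xi|^2)\Lambda)b$ is bounded from $H^{1/2}$ to $H^1$, and $\av{\dv\mathcal Eb}=nb$. So we may assume that $b=0$ and $\av h=0$. Take $\zeta\in C_c^\infty(0,1)$ with integral one. Let $v_y\in H^1_0((y,y+1)\times\D)$ solve $\dv v_y=\zeta(s-y)h$, using translates of one Bogovskii operator \cite[Theorem III.3.1]{Galdi}, averaged to preserve symmetry. Then $v=\int_\R v_y\,dy$ solves the problem and satisfies $\|v\|_{H^1}^2\le\int\|v_y\|_{H^1}^2dy\le C\|h\|_{L^2}^2$. Finally $\p_s\av{v_e}=\av h-nb=0$, so $\av{v_e}=0$.
\end{proof}

For complex fields $\phi$ on $\D$, let $\nabla_k,D_k,\dv_k$ be the operators obtained by replacing $\p_s$ with $ik$. With $L^2(\D)$ norms, put $\|\phi\|_k^2=\|\phi\|^2+\|\nabla_k\phi\|^2$, and let $\theta_\phi$ be the constant value of $\phi\cdot\xi$ on $\p\D$.

\begin{lemma}\label{lem:korn}
For all $k\in\R$ and all symmetric $\phi\in H^1(\D)$,
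\begin{align}\label{korn}
\|\nabla_k\phi\|+\|\phi-\av{\phi_e}e\|_k+(1+k^2)^{1/4}|\theta_\phi|\le C\|D_k\phi\| .
\end{align}
\end{lemma}
\begin{proof}
The only symmetric rigid motions are the multiples of $e$. Korn's inequality on $(0,1)\times\D$, applied to $e^{iks}\phi$, therefore bounds the first term. Each component of $\phi-\av{\phi_e}e$ has mean zero, so Poincar\'e's inequality bounds the second term. The trace inequality for $\phi-\av{\phi_e}e$ then bounds the third.
\end{proof}

\section{Linear Estimates}\label{sec:lin}

\subsection{The Free Cylinder}

Here $R$ and $S$ are constants, there is no wall, and $\theta$ is defined on all of $\R$.

\begin{proposition}\label{prop:cyl}
If $M^{-1}\le R\le M\rho$ and $0\le S\le M$, then $\cL_{R,S}:X\to Y$ is an isomorphism, and
\begin{align*}
\|\Psi\|_{X,\rho}\le C(M)\|\cL_{R,S}\Psi\|_{Y,\rho}.
\end{align*}
\end{proposition}
\begin{proof}
The operator commutes with $\Lambda^\alpha$, so it suffices to argue with $\alpha=0$. Subtracting $\mathcal D(h,b)$ from $v$ changes $\ell$ by a functional of norm at most $C(M)\rho(\|h\|_{L^2}+\|b\|_{H^{1/2}})$. We may thus assume that $h=b=0$. Constants in this proof depend on $M$.

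\step{Step 1: The divergence-free unknown.} Take the Fourier transform, fix $k\ne0$, and put
\begin{align*}
w=v-\frac{n\theta}{ik}e .
\end{align*}
The conditions $\dv_kv=n\theta$, $\theta_v=\theta$ and $\av{v_e}=0$ are equivalent to
\begin{align*}
\dv_kw=0,\qquad v=w-\av{w_e}e,\qquad\theta=\theta_w,
\end{align*}
because $\dv_kw=0$ implies $ik\av{w_e}=-n\theta_w$. For test fields with $\dv_k\phi=0$, the equation reads $B_k(w,\phi)=\hat\ell(\phi)$, where
\begin{align}\label{Bk}
B_k(w,\phi)=2(D_kw,D_k\phi)+ik\Big[R(w,\phi)+\frac{n-1}{n}S\av{w_e}\overline{\av{\phi_e}}-nS\theta_w\overline{\theta_\phi}\Big].
\end{align}
The bracket is Hermitian, so $\operatorname{Re}B_k(w,w)=2\|D_kw\|^2$. By \eqref{korn} and the Lax-Milgram theorem, there is a unique solution $w$.

\step{Step 2: The velocity.} Let $N$ be the norm of $\hat\ell$, dual to $\|\cdot\|_k$. For $|k|\ge1$ we have $\|w\|_k\le C\|D_kw\|$, and hence $\|D_kw\|\le CN$. For $|k|\le1$, define
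\begin{align*}
\theta_0=-\frac{\hat\ell(e)}{nR+(n-1)S},\qquad w_0=\theta_0\Big(\xi-\frac n{ik}e\Big).
\end{align*}
Then $\dv_kw_0=0$ and $\|D_kw_0\|+(1+R+S)|\theta_0|\le CN$. From \eqref{Bk},
\begin{align*}
B_k(w-w_0,\phi)=\hat\ell\big(\phi-\av{\phi_e}e\big)-2(D_kw_0,D_k\phi)-ik\theta_0\big[R(\xi,\phi)-nS\overline{\theta_\phi}\big].
\end{align*}
By \eqref{korn}, the right side is at most $CN\|D_k\phi\|$. Taking $\phi=w-w_0$ gives $\|D_kw\|\le CN$ again. Now \eqref{korn} and Plancherel's theorem yield $\|v\|_{H^1}+\|\theta\|_{H^{1/2}}\le C\|\ell\|$.

\step{Step 3: The pressure.} The difference between $\ell$ and the first component of $\cL_{R,S}(v,0,\theta)$ has norm at most $C\rho\|\ell\|$, and it vanishes on divergence-free fields in $H^1(\cC)$. The map $\dv:H^1(\cC)\to L^2(\cC)$ has the bounded right inverse
\begin{align*}
h\mapsto f\,(e+\xi/n)+\mathcal D(h-\av h,0),\qquad f=(1+\p_s)^{-1}\av h .
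\end{align*}
So there is a unique $p\in L^2$ that completes the solution, and $\|p\|_{L^2}\le C\rho\|\ell\|$.
\end{proof}

\subsection{The Nozzle}

In case (F) we set $\cL_0=\cL_{R_0,S_0}$ and $\sigma=1$. In case (N) we set $\sigma=S_0$, and we define $\cL_0(v,p,\theta)=(\ell,\dv v,v\cdot\xi)$ by
\begin{align}\label{L0}
\ell(\phi)=\int(2Dv-pI):\nabla\phi-(n-1)S_0\int\theta\phi_e-S_0\int_\p\theta_s\,\phi\cdot\xi .
\end{align}
Here $\theta$ and $\theta_s$ are defined for $s>0$ and extended by zero. In both cases $\cL_0U_*=0$.

Let $X_0$ be the space of $V=(v,p,\theta)$ with $\av{v_e}=0$, such that $v_e=0$ on $\Gamma$ in case (N) and $\theta(0)=0$ in case (F), with the norm
\begin{align*}
\|V\|_{X_0}=\|\cosh(\kappa s)(v,\nabla v)\|_\cH+\|e^{\kappa s}p\|_\cH+\sigma\|e^{\kappa s}\theta\|_{H^{1/2+\alpha}(0,\infty)}.
\end{align*}
The weight on $p$ allows the pressure to tend to a nonzero constant upstream. Let $Y_0$ be the space of triples with norm $\|\cosh(\kappa s)\ff\|_Y$, where $\ell$ is now restricted to admissible fields.

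\begin{proposition}\label{prop:noz}
There are $\alpha\in(0,\frac14]$ and $\kappa>0$ such that $\cL_0$ has a bounded linear right inverse $\cL_0^{-1}:Y_0\to X_0$. In case (N), $\alpha=\frac14$, and both $\kappa$ and the norm of $\cL_0^{-1}$ are bounded independently of $R_0$ and $S_0$. In case (F), these quantities depend only on $R_0$ and an upper bound for $S_0$.
\end{proposition}

We make two preliminary remarks. First, by orthogonal projection we can extend $\cosh(\kappa s)\ell$ to all test fields, linearly and with the same norm. Second, in each case we will prove that an auxiliary differential operator is an isomorphism between unweighted spaces. Multiplication by $\cosh(\kappa s)$ respects the constraints that define these spaces. Conjugation by this weight adds only terms with a factor $\kappa\tanh(\kappa s)$, and these have norm $O(\kappa)$. So the operator remains an isomorphism with the weight $\cosh(\kappa s)$ if $\kappa$ is small.

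\begin{proof}[Proof in case (N)]
Let $\mathcal A$ be the space of $\phi\in H^1(\cC)$ with $\phi=0$ on $\Gamma$ and $\phi\cdot\xi=0$ on $\p\cC$. The auxiliary problem is
\begin{align}\label{ss}
\int(2Dv-qI):\nabla\phi+\int\lambda\phi_e=\ell(\phi)\quad(\phi\in\mathcal A),\qquad\dv v=h,\qquad v\cdot\xi=b,
\end{align}
for $v,\nabla v,q\in\cH$ and $\lambda=\lambda(s)\in H^{\alpha-1}(\R)$, with $v_e=0$ on $\Gamma$ and $\av{v_e}=\av q=0$. It contains no parameters.

\step{Step 1: The velocity.} Subtracting $\mathcal D(h,b)$, we may assume that $h=b=0$. Divergence-free fields in $\mathcal A$ have $\av{\phi_e}=0$. By \eqref{korn} and Lax-Milgram, there is a unique such field $v$ with $\int2Dv:D\phi=\ell(\phi)$ for all such $\phi$. For $0<\epsilon<1$, consider the multiplier
\begin{align*}
M_\epsilon(k)=\Big(\frac{1+ik}{1+i\epsilon k}\Big)^{2\alpha}.
\end{align*}
It is bounded and holomorphic in $\{\operatorname{Im}k<0\}$ and has a real kernel. Hence $M_\epsilon v$ is again a divergence-free field in $\mathcal A$. For real $k$ we have $|M_\epsilon|\le(1+k^2)^\alpha$ and $\operatorname{Re}M_\epsilon\ge\cos(\pi\alpha)|M_\epsilon|$. Testing with $M_\epsilon v$ and using \eqref{korn}, we find
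\begin{align*}
\big\||M_\epsilon|^{1/2}v\big\|_{H^1}^2\le C\|\ell\|\,\|\Lambda^{-\alpha}M_\epsilon v\|_{H^1}\le C\|\ell\|\,\big\||M_\epsilon|^{1/2}v\big\|_{H^1}.
\end{align*}
Letting $\epsilon\to0$ gives $\|\Lambda^\alpha v\|_{H^1}\le C\|\ell\|$.

\step{Step 2: The multipliers $q$ and $\lambda$.} Let $r(\phi)=\int2Dv:\nabla\phi-\ell(\phi)$, so that $\|r\|\le C\|\ell\|$. Fix a radial $\varphi\in C_c^\infty(\D)$ with $\av\varphi=1$. Define $q$, with $\av q=0$, and $\lambda$ by
\begin{align*}
\int qh=r(\mathcal D(h,0))\quad\text{for }\av h=0,\qquad\int_\R\lambda f\,ds=\int q\dv(f\varphi e)-r(f\varphi e).
\end{align*}
Since $\mathcal D$ commutes with $\Lambda^\alpha$, we have $\|q\|_\cH+\|\lambda\|_{H^{\alpha-1}}\le C\|\ell\|$. Given $\phi\in\mathcal A$, put $\phi_1=\phi-\av{\phi_e}\varphi e$. Then $\av{\dv\phi_1}=0$, and $r$ vanishes on the divergence-free field $\phi_1-\mathcal D(\dv\phi_1,0)\in\mathcal A$. So $r(\phi_1)=\int q\dv\phi_1$, which is \eqref{ss}. These formulas also show that $q$ and $\lambda$ are unique. Thus \eqref{ss} defines an isomorphism, and we may insert the weight $\cosh(\kappa s)$.

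\step{Step 3: The free surface.} Put $P=q-\int_s^\infty\lambda$. Since $\p_s-\kappa$ is invertible, $e^{\kappa s}P\in\cH$. The functional
\begin{align*}
r_1(\phi)=\int(2Dv-PI):\nabla\phi-\ell(\phi)
\end{align*}
vanishes on compactly supported fields in $\mathcal A$, and $\|e^{\kappa s}r_1\|\le C\|\ff\|_{Y_0}$. For admissible $\phi$ we have $\phi-\mathcal E(\phi\cdot\xi)\in\mathcal A$. It follows that $r_1(\phi)=\int_\p\tau\,\phi\cdot\xi$, with $\|e^{\kappa s}\tau\|_{H^{\alpha-1/2}}\le C\|\ff\|_{Y_0}$. The symbol $(ik-\kappa)^2+n-1$ does not vanish for real $k$. So we can solve
\begin{align*}
\eta''+(n-1)\eta=\tau,\qquad\|e^{\kappa s}\eta\|_{H^{3/2+\alpha}}\le C\|\ff\|_{Y_0}.
\end{align*}
Set $\theta=\eta'/S_0$ for $s>0$, and $p=P+(n-1)\eta(\max(s,0))$. After an integration by parts, the right side of \eqref{L0} minus $\ell(\phi)$ equals $\int_\p(\tau-(n-1)\eta-\eta'')\,\phi\cdot\xi=0$. Hence $\cL_0(v,p,\theta)=\ff$, with the required bound.
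\end{proof}

\begin{proof}[Proof in case (F)]
For $\lambda\in H^{\alpha-\frac12}(\R)$ and a small $\epsilon>0$, let $\mathcal T\lambda\in Y$ have $h=b=0$ and
\begin{align*}
\ell(\phi)=\int_\p\lambda\,\phi\cdot\xi-\epsilon\int\lambda\phi_e .
\end{align*}
The auxiliary problem is
\begin{align}\label{wh}
\cL_0\Psi-\mathcal T\lambda=\ff\ \text{ in }Y,\qquad\Psi\in X,\qquad\theta=0\text{ for }s<0,\qquad\operatorname{supp}\lambda\subset\{s\le0\}.
\end{align}

\step{Step 1: The boundary symbol.} By Proposition \ref{prop:cyl}, the $\theta$ component of $\cL_0^{-1}\mathcal T\lambda$ on the free cylinder is given by a multiplier $M(k)$, with $|M|\le C_*(1+k^2)^{-1/2}$. We have $M=\theta_w$, where $\dv_kw=0$ and
\begin{align}\label{wM}
B_k(w,\phi)=n\Big(1+\frac{i\epsilon}k\Big)\overline{\theta_\phi}\qquad\text{whenever }\dv_k\phi=0 .
\end{align}
Take $\phi=w$, multiply by $1-i\epsilon/k$, and take real parts. This gives
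\begin{align*}
n\Big(1+\frac{\epsilon^2}{k^2}\Big)\operatorname{Re}M\ge2\|D_kw\|^2+\epsilon R_0\|w\|^2-\epsilon nS_0|\theta_w|^2\ge C_*^{-1}\|w\|_k^2,
\end{align*}
where we have used \eqref{korn} and fixed $\epsilon$ small.

Next, the symbol of $b\mapsto\mathcal D(nb,b)$, minus $\frac n{ik}e$, is a field $\phi$ with $\dv_k\phi=0$, $\theta_\phi=1$ and $\|\nabla_k\phi\|\le C(1+k^2)^{1/4}$. By \eqref{Bk} and \eqref{korn}, $|B_k(w,\phi)|\le C_*\|w\|_k\|\nabla_k\phi\|$. So \eqref{wM} gives $|1+i\epsilon/k|\le C_*(1+k^2)^{1/4}\|w\|_k$. Combining the two bounds,
\begin{align*}
\operatorname{Re}M\ge C_*^{-1}(1+k^2)^{-1/2}.
\end{align*}

\step{Step 2: The half-line problem.} Write $\lambda=(1-\p_s)^{\frac12-\alpha}f$, with $f\in L^2(-\infty,0)$. A function $\theta\in\cB$ vanishes for $s<0$ if and only if $(1+\p_s)^{\frac12+\alpha}\theta$ does. Therefore \eqref{wh} is uniquely solvable provided that the compression to $L^2(-\infty,0)$ of the multiplier
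\begin{align*}
(1+ik)^{\frac12+\alpha}(1-ik)^{\frac12-\alpha}M(k)=e^{2i\alpha\arctan k}(1+k^2)^{1/2}M(k)
\end{align*}
is invertible. The bounds of Step 1 do not depend on $\alpha$. For small $\alpha$, this multiplier is bounded and its real part is bounded below by a positive constant, so Lax-Milgram applies.

We now insert the weight $\cosh(\kappa s)$, and put $\Pi=\epsilon\int_s^\infty\lambda$, which is supported in $\{s\le0\}$. On admissible fields, $-\mathcal T\lambda$ acts by $\phi\mapsto\int\Pi\dv\phi$. So $(v,p-\Pi,\theta)\in X_0$ is the required solution.
\end{proof}

From now on, $\alpha$ and $\kappa$ are those of Proposition \ref{prop:noz}.

\section{Global Bounds for the Falling Jet}\label{sec:outer}

In this section $s\ge0$, and we use the variable
\begin{align*}
t=s+g^{-1}.
\end{align*}
Throughout, $g$ is small depending on $R_0$ and $S_0$, so $t$ is large.

\subsection{The Equation for the Radius}

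\begin{lemma}\label{lem:ode}
There is $A=A(R_0,S_0)$ such that the following holds for small $g$. Suppose that $\|\vartheta\|_{\cB(s,s+1)}\le t^{-5/4}$ for all $s\ge0$. Then each solution of $m_s=-\delta(m)+\vartheta$ with $|m(0)|\le1$ is global and satisfies
\begin{align}\label{Mset}
\Big|m+\frac{\log(gt)}{2n+1}\Big|\le A,\qquad\|m_s\|_{\cB(s,s+1)}\le\frac At .
\end{align}
\end{lemma}
\begin{proof}
Let $I(s)=\int_0^s\vartheta$, so that $|I|\le Cg^{1/4}\le1$. Since $\delta>0$, we have $m\le2$. By \eqref{delta}, the function $y=e^{-(2n+1)(m-I)}$ satisfies
\begin{align*}
y_s=\frac{(2n+1)\,g\,e^{(2n+1)I}}{nR_0+(n-1)S_0e^{(2n-1)m}}\in[C_*^{-1}g,\,C_*g].
\end{align*}
Hence $y$ is comparable to $1+gs=gt$, which is the first bound. It follows that $\delta\le C_*/t$. Since $|\delta'(m)|\le C\delta$, the $W^{1,\infty}(s,s+1)$ norm of $\delta(m)$ is at most $C_*/t$. This gives the second bound.
\end{proof}

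For any function $m$ that satisfies \eqref{Mset}, whether or not it solves the ODE, we have
\begin{align}\label{coef}
\begin{aligned}
&C_*^{-1}\le R\le C_*t^{1/5},\qquad|R_s|\le C_*t^{-4/5},\qquad0\le S\le C_*,\qquad|S_s|\le C_*t^{-1},\\
&C_*^{-1}t^{-1}\le\delta\le C_*t^{-1},\qquad\|\delta_s\|_{\cB(s,s+1)}\le C_*t^{-2}.
\end{aligned}
\end{align}
The last bound uses $\delta_s=\delta'(m)m_s$ and $|\delta'|+|\delta''|\le C\delta$.

\subsection{An Approximate Inverse}

We freeze the coefficients on intervals of length about $\sqrt t$. Choose $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi(\cdot-j)^2=1$. For $j\ge0$, put
\begin{align*}
t_j=(g^{-1/2}+j)^2,\qquad\rho_j=t_j^{1/5},\qquad\psi_j=\psi(\sqrt t-\sqrt{t_j}).
\end{align*}
Then $\sum_{j\ge0}\psi_j^2=1$ for $s\ge0$, and $\|\psi_j'\|_{W^{1,\infty}}\le Ct_j^{-1/2}$. The support of $\psi_j$ has length at most $4t_j^{1/2}$, and on it $t$ is comparable to $t_j$.

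Let $\mathcal Z$ be the set of $\ff$ that are locally in $Y$, are supported in $\{s\ge1\}$, and satisfy
\begin{align*}
\|\psi_j\ff\|_{Y,\rho_j}\le t_j^{-3/2}\qquad\text{for all }j\ge0 .
\end{align*}
Given $m$ satisfying \eqref{Mset} and $\ff\in\mathcal Z$, let $\cL_j$ be the operator \eqref{L} with $R,S$ frozen at $t=t_j$. We define
\begin{align}\label{outer}
\Psi^c=\sum_{j\ge0}\psi_j\,\cL_j^{-1}(\psi_j\ff),\qquad U^o=U_*+\Psi^a+\Psi^c .
\end{align}

\begin{proposition}\label{prop:outer}
For $i\ge1$, with $t=i+g^{-1}$ and $\rho=t^{1/5}$, and for $j\ge0$,
\begin{align}
&[\Psi^c]_{i,\rho}\le C_*t^{-3/2},\qquad[U^o-U_*]_i\le C_*t^{-1},\label{outer1}\\
&\big\|\psi_j\chi_1\big(\cF(U^o;m)-\ff\big)\big\|_{Y,\rho_j}\le C_*t_j^{-31/20}.\label{outer2}
\end{align}
\end{proposition}
\begin{proof}
Put $\Psi_j=\cL_j^{-1}(\psi_j\ff)$. By \eqref{coef} and Proposition \ref{prop:cyl}, $\|\Psi_j\|_{X,\rho_j}\le C_*t_j^{-3/2}$. Together with \eqref{coef}, this gives \eqref{outer1}. By \eqref{expand}, for $s>0$,
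\begin{align*}
\cF(U^o;m)-\ff=\sum_j\Big\{[\cL_j,\psi_j]\Psi_j+(\cL_{R,S}-\cL_j)(\psi_j\Psi_j)\Big\}+(\cL_{R,S}\Psi^a-Ge)+\mathcal Q(\Psi^a+\Psi^c).
\end{align*}
On the support of $\psi_j$, the coefficient $R$ differs from its frozen value by at most $C_*\rho_jt_j^{-1/2}$. The coefficient $S$ does so by at most $C_*t_j^{-1/2}$ in $W^{1,\infty}$. Using also \eqref{comm}, we see that the $j$th term of the sum has norm at most
\begin{align*}
C_*\rho_j\,t_j^{-1/2}\,t_j^{-3/2}=C_*t_j^{-9/5}.
\end{align*}
At most three of these terms meet the support of a given $\psi_j$.

By \eqref{resid}, \eqref{coef}, \eqref{quad} and \eqref{outer1}, each of the last two terms, multiplied by $\zeta_i$, has norm at most $C_*\rho t^{-2}=C_*t^{-9/5}$. By (P2), summing over the $O(t_j^{1/2})$ unit intervals in the support of $\psi_j$ costs a factor $t_j^{1/4}$. Since $\frac95-\frac14=\frac{31}{20}$, we obtain \eqref{outer2}.
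\end{proof}

\section{Nonlinear Analysis}\label{sec:NL}

\subsection{The Coupled System}

Let $L=g^{-1/2}$. In case (F) let $K=g^{1/2}$, and in case (N) let $K\ge1$ be a constant to be chosen below. There is a constant $C_0$ such that $\int_0^\infty|\theta^V|\le(C_0-1)\|V\|_{X_0}/\sigma$, where $\theta^V$ is the last component of $V$. Our unknowns are $(V,m^o,\ff)\in\mathcal V\times\mathcal M\times\mathcal Z$, where
\begin{align*}
\mathcal V&=\{V\in X_0:\ \|V\|_{X_0}\le K,\ V=0\text{ for }s>L+1\},\\
\mathcal M&=\{m^o:\ m^o\text{ satisfies \eqref{Mset}},\ |m^o(0)|\le C_0K/\sigma\}.
\end{align*}
We assume that $C_0K/\sigma\le1$. This holds for small $\varepsilon_0$ in case (N), and for small $g$ in case (F).

Let $U^o=(u^o,p^o,\theta^o)$ be given by \eqref{outer} with $m=m^o$. Let $U^P=(u^P,p^P,0)$ be the flow in the infinite nozzle, so that $p^P=(g-n(n+2))s$ in case (N) and $p^P=gs$ in case (F). We set
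\begin{align}\label{ansatz}
U=(u,p,\theta)=(1-\chi_2)U^P+\chi_2U^o+V,\qquad m(s)=m^o(s)-\int_s^\infty(\theta-\theta^o)\quad(s>0),
\end{align}
with $m=0$ for $s<0$. We define the remainder $\cR$ by
\begin{align}\label{defR}
\cF(U;m)=\cL_0V+\chi_2\cF(U^o;m^o)+\cR .
\end{align}

\begin{lemma}\label{lem:R}
The remainder is supported in $\{s\le L+1\}$. For small $g$,
\begin{align*}
\|\cR\|_{Y_0}\le C_1+C(K)(R_0+S_0^{-1}+g)\ \text{ in case (N)},\qquad\|\cR\|_{Y_0}\le C_*g\ \text{ in case (F)},
\end{align*}
where $C_1$ is independent of $K,R_0,S_0$.
\end{lemma}
\begin{proof}
For $s>L+1$ we have $(U,m)=(U^o,m^o)$ and $V=0$, which gives the support. Put $\cG(U;m)=\cF(U;m)-\cL_0U$. Then
\begin{align}
\cR={}&(1-\chi_2)\cF(U^P;0)+[\cL_0,\chi_2](U^o-U^P)\notag\\
&+(1-\chi_2)\big[\cG(U;m)-\cG(U^P;0)\big]+\chi_2\big[\cG(U;m)-\cG(U^o;m^o)\big].\label{Rsplit}
\end{align}

\step{Step 1: The first line.} On admissible fields, $\cF(U^P;0)$ is just the traction of $U^P$ on $\p\cC\cap\{s>0\}$. So the first line is supported in $\{0\le s\le3\}$. By \eqref{outer1}, $U^o-U_*$ has local norm at most $C_*g$. Hence the first line has norm at most $C_1$ in case (N), once $S_0C_*g\le1$. In case (F) its norm is at most $C_*g$.

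\step{Step 2: A Lipschitz bound.} For two pairs $(U,m)$ and $(\hat U,\hat m)$, define on $\{|s-i|<1\}$
\begin{align*}
d_i=\|(u-\hat u,\nabla u-\nabla\hat u)\|_\cH+\|p-\hat p\|_\cH+\sigma\|\theta-\hat\theta\|_\cB+\sigma\|m-\hat m\|_{W^{1,\infty}},
\end{align*}
where the last three norms are taken over $s>0$ only. Note that $\cG$ does not involve the pressure for $s<0$. For $0\le s\le L+3$, \eqref{Mset} gives $|m^o(s)-m^o(0)|\le C_*g^{1/2}$. So for $i\le L+2$ and small $g$, the three pairs in \eqref{Rsplit} lie within distance $CK$ of $(U_*,0)$ in case (N), and within distance $C_*K$ in case (F). We claim that for these pairs
\begin{align}\label{lip}
\big\|\zeta_i\big(\cG(U;m)-\cG(\hat U;\hat m)\big)\big\|_Y\le\beta\,d_i,\qquad\beta=\begin{cases}C(K)(R_0+S_0^{-1}+g)&\text{in case (N)},\\C_*g^{1/2}&\text{in case (F)}.\end{cases}
\end{align}

In case (F), $\cG=\mathcal Q(U-U_*)+(\cL_{R,S}-\cL_0)(U-U_*)-Ge$. The first two terms are at least quadratic in $(U-U_*,m)$, and the third has a factor $g$. So \eqref{lip} follows from (P1) and (P3), as in Lemma \ref{lem:prod}.

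In case (N), we compare \eqref{F} with \eqref{L0}. The terms of $\cG$ are:
\begin{itemize}
\item the inertial term, which has a factor $R_0$, and gravity, which has a factor $g$;
\item viscous, pressure, divergence and kinematic terms, each with a factor $\theta=S_0^{-1}(S_0\theta)$;
\item the capillary terms $(S-S_0)\theta$, $(S-S_0)\theta_s$ and $S(\mathcal K(\theta)-\theta_s\xi)$.
\end{itemize}
Written in the bounded variables $S_0\theta$ and $S_0m$, each capillary term also has a factor $S_0^{-1}$, because it is $S_0$ times an expression that is at least quadratic in $(\theta,m)$. The product $\theta u_e$ on $\p\cC$ lies in $\cB$, since $u_e=0$ on $\Gamma$. Again (P1) and (P3) give \eqref{lip}.

\step{Step 3: Summation.} In the second line of \eqref{Rsplit}, the first difference occurs only for $s\le3$ and the second only for $s\ge2$. The distances $d_i$ come from three sources. The first is $V$. The second is $\int_s^\infty\theta^V$, whose weighted norm is controlled by that of $\theta^V$. The third consists of terms supported in $\{0\le s\le3\}$, of size at most $CK$ in case (N) and $C_*K$ in case (F). By (P2), the sum of $\cosh^2(\kappa i)\,d_i^2$ is therefore at most $CK^2$ in case (N) and $C_*K^2$ in case (F). Combining this with \eqref{lip} and (P2) completes the proof.
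\end{proof}

\subsection{Construction of the Jet}

\begin{proposition}\label{prop:fix}
Under the hypotheses of Theorem \ref{main}, and for small $g$, there is $(V,m^o,\ff)\in\mathcal V\times\mathcal M\times\mathcal Z$ such that \eqref{ansatz} satisfies $\cF(U;m)=0$, $m_s=\theta$ and $m(0)=0$.
\end{proposition}
\begin{proof}
We define a map $(V,m^o,\ff)\mapsto(\tilde V,\tilde m,\tilde\ff)$ as follows. Put
\begin{align*}
\tilde V=-(1-\chi_L)\cL_0^{-1}\cR,\qquad E=\cL_0\tilde V+\cR,\qquad\tilde\ff=\chi_1\big(\ff-\cF(U^o;m^o)\big)-E .
\end{align*}
With $\vartheta$ the last component of $\Psi^c$, let $\tilde m$ solve
\begin{align*}
\tilde m_s=-\delta(\tilde m)+\vartheta,\qquad\tilde m(0)=\int_0^\infty(\theta-\theta^o).
\end{align*}

\step{Step 1: Invariance.} In case (N), Proposition \ref{prop:noz} gives $\|\tilde V\|_{X_0}\le C_2\|\cR\|_{Y_0}$, with $C_2$ independent of all parameters. We choose $K=\max(1,2C_1C_2)$, then $\varepsilon_0$ small, and then $g$ small. Lemma \ref{lem:R} then gives $\tilde V\in\mathcal V$. In case (F), $\|\tilde V\|_{X_0}\le C_*g\le K$ for small $g$.

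Next, $E=\chi_L\cR+[\cL_0,\chi_L]\cL_0^{-1}\cR$ is supported in $\{L\le s\le L+1\}$. There every test field is admissible, so $E\in Y$, and the exponential weights give $\|E\|_Y\le C_*e^{-\kappa L}$. On this support $t\le2/g$, and $e^{-\kappa L}$ is smaller than any power of $g$. Since $\frac{31}{20}>\frac32$, \eqref{outer2} shows that $\tilde\ff\in\mathcal Z$ for small $g$.

Finally, $\theta-\theta^o=\theta^V-(1-\chi_2)\theta^o$, so
\begin{align*}
|\tilde m(0)|\le(C_0-1)K/\sigma+C_*g\le C_0K/\sigma .
\end{align*}
By \eqref{outer1}, $\vartheta$ satisfies the hypothesis of Lemma \ref{lem:ode} for small $g$. Hence $\tilde m\in\mathcal M$.

\step{Step 2: Continuity.} Give $\mathcal V$ the weak topology of $X_0$. Give $\mathcal M$ and $\mathcal Z$ the topologies of local weak convergence in $H^{\frac32+\alpha}$ and in $Y$. All three sets are nonempty, convex, compact and metrizable.

Along a convergent sequence, $m^o$ converges in $C^1_{loc}$. So each $\cL_j^{-1}$ converges in norm, and $U^o$ and $U$ converge weakly in the local norms. By compact embedding, $\theta$ converges strongly in $H^{\frac12+\alpha'}_{loc}$ for $0<\alpha'<\alpha$, and $u$ converges strongly in $L^4_{loc}$. Each term of \eqref{F} contains at most one of the factors $\nabla u$, $p$, $\theta_s$. Therefore $\cF(U;m)$, $\cF(U^o;m^o)$ and $\cR$ converge when tested against compactly supported fields. Being bounded, they converge weakly. It follows that $\tilde V$ and $\tilde\ff$ converge, since $\cL_0^{-1}$ is bounded and linear. The function $\tilde m$ converges by continuous dependence for the ODE.

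\step{Step 3: The fixed point.} By the Schauder-Tychonoff theorem, the map has a fixed point. The identity $\ff=\tilde\ff$ gives $\chi_2\cF(U^o;m^o)=-E$, and $V=\tilde V$ gives $\cL_0V+\cR=E$. So $\cF(U;m)=0$ by \eqref{defR}. The identity $m^o=\tilde m$ gives $m^o_s=\theta^o$ and $m^o(0)=\int_0^\infty(\theta-\theta^o)$. By \eqref{ansatz}, $m_s=\theta$ and $m(0)=0$.
\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem \ref{main}]
Take the solution of Proposition \ref{prop:fix}, and put $a=e^m$ and $z=\int_0^sa$. By \eqref{Mset} and \eqref{ansatz}, $a$ is comparable to $(gt)^{-\frac1{2n+1}}$ for $s\ge0$. Hence $1+gz$ is comparable to $(gt)^{\frac{2n}{2n+1}}$. In particular $z$ ranges over all of $\R$, and \eqref{radius} holds. Undoing \eqref{change}, we obtain a steady jet. In case (N), $u_e=0$ and $b=0$ on $\Gamma$, which is the no-slip condition. The upstream decay follows from $V\in X_0$.

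It remains to study $z\to\infty$, where $(U,m)=(U^o,m^o)$. From here on, constants may depend on $g$. By \eqref{outer1} and the trace theorem, $\|u-e\|_{L^2(\D)}=O(t^{-1})=O(z^{-1-\frac1{2n}})$, which is the assertion about $\mathbf u/W-e$.

\step{Step 1: Torricelli's law.} Let $\mathcal J=\frac{R_0}2W^2+(n-1)S_0/a$. By \eqref{delta}, $\mathcal J_z=-g\theta/\delta$. By \eqref{outer1}, $\theta=-\delta+O(t^{-3/2})$, and $\delta$ is comparable to $1/t$. Therefore
\begin{align}\label{tor}
\mathcal J_z=g+O(t^{-1/2}).
\end{align}
With $c=\sqrt{2g/R_0}$, it follows that $W\sim cz^{1/2}$. Then \eqref{delta} gives $\delta/a\sim1/(2nz)$, and so $W_z=-n\theta W/a\sim\frac c2z^{-1/2}$.

\step{Step 2: The momentum balance.} Take $\boldsymbol\phi=f(z)e$ in \eqref{weak}, with $f$ supported in $\{z>0\}$. We obtain
\begin{align*}
\frac d{dz}\Big[R_0a^n\av{\mathbf u_e^2}-a^n\av{\mathbf T_{ee}}-\frac{nS_0a^{n-1}}{(1+\theta^2)^{1/2}}\Big]=ga^n .
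\end{align*}
Since $\av{u_e}=1$, the bracket equals $R_0a^{-n}-S_0a^{n-1}-F$, where
\begin{align*}
F=\frac1a\Big\{\av{T_{ee}}-R\av{(u_e-1)^2}-nS\big(1-(1+\theta^2)^{-1/2}\big)\Big\}.
\end{align*}
The derivative of $R_0a^{-n}-S_0a^{n-1}$ with respect to $z$ is $a^n\mathcal J_z$. Hence $F$ is $C^1$, and
\begin{align}\label{mom}
\mathcal J_z-g=WF_z .
\end{align}

\step{Step 3: The viscous correction.} By \eqref{outer1}, on unit intervals in $s$ we have $u=e-\delta\xi+O(t^{-3/2})$ in $H^1$ and $p=-2\delta+O(t^{-13/10})$ in $L^2$. Thus
\begin{align*}
aF=(2n+2)\delta+O(t^{-13/10})\qquad\text{in }L^1(s,s+1).
\end{align*}
So the average of $F$ over $(s,s+1)$ is asymptotic to $\frac{n+1}{nz}$. By \eqref{tor} and \eqref{mom}, the oscillation of $F$ over this interval is $O(a^{n+1}t^{-1/2})$. This is $o(1/z)$, because $1/z$ is comparable to $a^{2n}$ and $a^{1-n}\le Ct^{1/5}$. Hence $F\sim\frac{n+1}{nz}$ pointwise.

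Integrating \eqref{mom} by parts, we conclude that for some constant $c_0$,
\begin{align*}
\mathcal J-gz=c_0+WF+\int_z^\infty W_zF\,dz'=c_0+\Big(\frac{n+1}n+\frac{n+1}n+o(1)\Big)c\,z^{-1/2}.
\end{align*}
This is \eqref{bern}.
\end{proof}

\end{document}
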